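\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\check a}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[BEC from two squares]{BEC in the GP-limit from two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the periodic Bose gas in the Gross--Pitaevskii limit with a small repulsive
potential, we give a short proof that the grand canonical ground state energy is
$-4\pi aN+O(1)$ and that approximate ground states have $O(1)$ particles outside the
condensate. One identity, which writes the Hamiltonian as two squares plus explicit
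terms, gives both the lower and the upper bound. No unitary transformation, Bogoliubov
diagonalization or Riemann sum is needed.
\end{abstract}

\maketitle

\section{Introduction}

Bose--Einstein condensation (BEC) in the Gross--Pitaevskii (GP) limit was first proved by
Lieb and Seiringer \cite{LS}. Boccato, Brennecke, Cenatiempo and Schlein showed that only
$O(1)$ particles are excited, first for small potentials \cite{BBCS0} and then in general
\cite{BBCS1}. Hainzl \cite{H} shortened the argument for small potentials by working
grand canonically. These proofs of the optimal rate conjugate the Hamiltonian with a
unitary operator, and most of their length goes into the resulting error terms. For
larger boxes and more general potentials see, for instance, \cite{F,J,RT}.

The simplest proof of the optimal rate that we know is due to Nam, Napi\'orkowski, Ricaud
and Triay \cite{NNRT}. Following \cite{BFS,FS}, they complete a square in the
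interaction. On the torus they then apply Bogoliubov's inequality to each pair of modes,
expand the resulting square roots and compare a lattice sum with an integral. Their upper
bound is a separate construction, in which a quasi-free state is transferred to the
$N$-particle space. Brooks \cite{Br} completes squares in both the kinetic and the
potential energy. He uses the resulting identity, together with Bogoliubov's inequality
and known condensation results, to derive Bogoliubov theory. With the same method,
Brennecke, Brooks, Caraci and Oldenburg \cite{BBCO} gave a short proof of BEC in the
ground state. It needs no smallness, but it does not give the optimal rate and takes the
upper bound from \cite{Br}.

The purpose of this note is to prove the two theorems of \cite{H} from one such identity.
The identity, Lemma~\ref{identity} below, is the case of Brooks's in which only the pair
of momenta $(0,0)$ is treated as low, and its second square is that of \cite{NNRT}. We
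derive it from scratch. The simplification comes from two observations. First, for small
potentials the triangle inequality shows that the kinetic square controls the number of
all excitations, so nothing has to be diagonalized. (An estimate in this spirit, for low
momenta, appears in \cite{BBCO}.) Second, the kinetic square vanishes \emph{exactly} on
an explicit sum over pairings, and the other square is bounded on that state by a single
commutation. The upper bound therefore takes only a few more lines, and the norm of the
trial state is never computed. Pair wave functions of this kind are classical
\cite{LHY,GA}, see also \cite{FNSS,ESY}; we have not seen them used in this way. Unlike
\cite{NNRT} we do not treat external traps, and like \cite{H} we need a small potential.

We use the setting of \cite{H}. Let $\Lambda=\R^3/\Z^3$, and let $V\ge0$ be even,
compactly supported and not identically zero. We assume $V\in L^{3/2}(\R^3)$, which
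includes the class $L^1\cap L^3$ of \cite{H}. For $\kappa>0$ and $N\in\mathbb N$ put
$V_N(x)=N^2V(Nx)$. We take $N$ so large that $V_N$ is supported in $\{|x|\le 1/4\}$, and
regard $V_N$ also as a function on $\Lambda$. The operators
\[
H_N^n=\sum_{i=1}^n-\Delta_i+\kappa\sum_{1\le i<j\le n}V_N(x_i-x_j)
\]
are defined by their quadratic forms on the symmetric functions in $H^1(\Lambda^n)$. On
the bosonic Fock space $\F$ over $L^2(\Lambda)$, with number operator $\N$, we set
\[
H_\mu=\bigoplus_{n\ge0}H_N^n-\mu\N .
\]
With $U=\kappa V/2$, the scattering length $a$ of $\kappa V$ is given by
\begin{equation}\label{defa}
4\pi a=\int_{\R^3}U-\big\langle U,(-\Delta+U)^{-1}U\big\rangle
=\Big\langle\sqrt U,\big(1+\sqrt U(-\Delta)^{-1}\sqrt U\big)^{-1}\sqrt U\Big\rangle .
\end{equation}
The two expressions agree by the resolvent identity, see \cite{H,HS}. The second shows
that $a>0$.

\section{Main results}

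For $p\in2\pi\Z^3$ let $a_p^\dagger$ and $a_p$ create and annihilate a particle in the
state $\phi_p(x)=e^{ip\cdot x}$. Write $\N_0=a_0^\dagger a_0$ and $\N_+=\N-\N_0$, and let
$E_\mu(N)$ be the infimum of the spectrum of $H_\mu$. From now on we assume
\begin{equation}\label{small}
\mu=8\pi a,\qquad \kappa\|V\|_1\le2 ,
\end{equation}
and that $N$ is large enough, depending on $\kappa$ and $V$. The letter $C$ stands for
universal constants.

\begin{theorem}\label{energy}
Under the assumptions \eqref{small},
\[
|E_\mu(N)+4\pi aN|\le C .
\]
\end{theorem}

\begin{theorem}\label{BEC}
Assume \eqref{small}, let $K\ge0$, and let $\psi\in\F$ be normalized with
$\langle\psi,H_\mu\psi\rangle\le-4\pi aN+K$. Then
\[
\langle\psi,\N_+\psi\rangle\le K+C .
\]
If moreover $\N\psi=n\psi$, then for fixed $K$ the one-particle density matrix
$\gamma_\psi$ and the particle number satisfy
\[
\langle\phi_0,\gamma_\psi\phi_0\rangle=n+O(1),\qquad n=N+O(\sqrt N).
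\]
\end{theorem}

\begin{remark}
These are Theorems 1 and 3 of \cite{H}, with an explicit smallness condition. The bound
on $\N_+$ does not require a fixed particle number.
\end{remark}

\begin{corollary}
The ground state energy of $H_N^N$ is $4\pi aN+O(1)$.
\end{corollary}

\begin{proof}
Take $n=N$ in \eqref{lower} below, and use \eqref{upper}.
\end{proof}

Section~\ref{strategy} contains the identity and the proof of Theorem~\ref{energy}.
Theorem~\ref{BEC} is deduced in Section~\ref{secBEC}. Two short lemmas, on the trial state
and on the two-body problem, are proved in Sections~\ref{sectrial} and~\ref{secscat}.

\section{Strategy and main steps of the proofs}\label{strategy}

Put $v=\kappa V_N/2$, so that $\|v\|_1\le1/N$ by \eqref{small}. Sums over $p$ run over
$2\pi\Z^3\setminus\{0\}$, and integrals are over $\Lambda$. For an $n$-particle function
$\psi$ let $\ca_x\psi=\sqrt n\,\psi(x,\cdot)$, so that
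$\ca_x=a_0+\sum_pe^{ip\cdot x}a_p$. Then
\begin{equation}\label{form}
\langle\psi,H_N^n\psi\rangle=\sum_pp^2\|a_p\psi\|^2
+\iint v(x-y)\|\ca_x\ca_y\psi\|^2\,dx\,dy .
\end{equation}
We need the solution of the scattering equation on the torus.

\begin{lemma}\label{scat}
There are a number $\lambda\in[0,1/N]$ and a real even function
$w=\sum_pw_p\phi_p\in H^1(\Lambda)$, of mean zero, such that with $f=1-w$,
\begin{gather}
-\Delta w=vf-\lambda,\qquad \lambda=\int vf=\int\big(|\nabla w|^2+vf^2\big),
\label{scateq}\\
p^2|w_p|\le\frac1N,\qquad\|w\|_2\le\frac1{6N},\qquad
\Big|\lambda-\frac{4\pi a}N\Big|\le\frac C{N^2}.\label{scatbd}
\end{gather}
\end{lemma}

The proof is in Section~\ref{secscat}. Note that $w_p=w_{-p}$ is real. For $p\neq0$ and
$x,y\in\Lambda$ define
\[
c_p=a_p+w_p\,a_{-p}^\dagger a_0^2,\qquad d_{xy}=\ca_x\ca_y-f(x-y)\,a_0^2 .
\]

\begin{lemma}\label{identity}
For every symmetric $\psi\in H^1(\Lambda^n)$,
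\begin{equation}\label{id}
\begin{split}
\langle\psi,H_N^n\psi\rangle
={}&\sum_pp^2\|c_p\psi\|^2+\iint v(x-y)\|d_{xy}\psi\|^2\,dx\,dy\\
&+\lambda\|a_0^2\psi\|^2-\sum_pp^2w_p^2\|a_pa_0^2\psi\|^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $X=2\Re\sum_pp^2w_p\langle a_{-p}a_p\psi,a_0^2\psi\rangle$. Since
$a_pa_p^\dagger=1+a_p^\dagger a_p$,
\[
\sum_pp^2\|c_p\psi\|^2=\sum_pp^2\|a_p\psi\|^2+X
+\|\nabla w\|_2^2\,\|a_0^2\psi\|^2+\sum_pp^2w_p^2\|a_pa_0^2\psi\|^2 .
\]
By \eqref{scateq} we have $vf=\lambda+\sum_pp^2w_p\phi_p$, and therefore
\[
\iint v(x-y)\|d_{xy}\psi\|^2=\iint v(x-y)\|\ca_x\ca_y\psi\|^2-X
+\Big(\int vf^2-2\lambda\Big)\|a_0^2\psi\|^2 .
\]
All sums and integrals converge absolutely because $\psi$ and $w$ are in $H^1$. Add the
two equations, and use \eqref{form} and $\|\nabla w\|_2^2+\int vf^2=\lambda$.
\end{proof}

The next estimate is used for both the lower and the upper bound. We abbreviate
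$\langle\N_+\rangle=\langle\psi,\N_+\psi\rangle$.

\begin{lemma}\label{number}
If $\psi$ is a normalized $n$-particle state with $n\le3N$, then
\[
\langle\N_+\rangle\le1+4\sum_p\|c_p\psi\|^2 .
\]
\end{lemma}

\begin{proof}
We have $a_p\psi=c_p\psi-w_pa_{-p}^\dagger a_0^2\psi$ and
$\|a_{-p}^\dagger a_0^2\psi\|^2\le n^2(1+\langle\N_+\rangle)$. Hence
\[
\langle\N_+\rangle=\sum_p\|a_p\psi\|^2
\le2\sum_p\|c_p\psi\|^2+2n^2\|w\|_2^2\,(1+\langle\N_+\rangle),
\]
and $2n^2\|w\|_2^2\le1/2$ by \eqref{scatbd}.
\end{proof}

\subsection*{Lower bound}
Let first $n\le3N$ and $\|\psi\|=1$. The second term on the right of \eqref{id} is
nonnegative. For the other three we use Lemma~\ref{number} with $p^2\ge4\pi^2$, the
inequality $\N_0(\N_0-1)\ge n(n-1)-2n\N_+$ with $n\lambda\le3$, and \eqref{scatbd},
respectively:
\begin{align*}
\sum_pp^2\|c_p\psi\|^2&\ge\pi^2\big(\langle\N_+\rangle-1\big),\\
\lambda\|a_0^2\psi\|^2&\ge\lambda n(n-1)-6\langle\N_+\rangle,\\
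\sum_pp^2w_p^2\|a_pa_0^2\psi\|^2&\le\frac{n^2}{4\pi^2N^2}\langle\N_+\rangle
\le\frac14\langle\N_+\rangle .
\end{align*}
Now $\pi^2-6-\frac14>3$, and $|\lambda n(n-1)-4\pi an^2/N|\le C$ by \eqref{scatbd}. Thus
\begin{equation}\label{lower}
H_N^n\ge\frac{4\pi a\,n^2}N+3\N_+-C\qquad(n\le3N).
\end{equation}

For $n>m:=3N$ we use that the energy per particle grows with the number of particles.
This is an averaged form of the grouping argument in \cite{BSo,H}. Let $H_N^m$ act on the
first $m$ variables of a normalized symmetric $\psi\in H^1(\Lambda^n)$. By symmetry and
$v\ge0$,
\begin{align*}
\frac1n\langle\psi,H_N^n\psi\rangle
&=\|\nabla_1\psi\|^2+(n-1)\langle\psi,v(x_1-x_2)\psi\rangle\\
&\ge\frac1m\langle\psi,H_N^m\psi\rangle
\ge12\pi a-\frac Cm+\frac3n\langle\N_+\rangle .
\end{align*}
In the last step we applied \eqref{lower} with $x_{m+1},\dots,x_n$ fixed and integrated
over these variables; by symmetry, the first $m$ particles carry the fraction $m/n$ of
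$\langle\N_+\rangle$. For large $N$ we have $C/m\le4\pi a$, and so
\begin{equation}\label{large}
H_N^n-8\pi a\,n\ge3\N_+\qquad(n>3N).
\end{equation}
Since $n^2/N-2n=(n-N)^2/N-N$, the bounds \eqref{lower} and \eqref{large} combine to the
following inequality on all of $\F$:
\begin{equation}\label{main}
H_\mu\ge-4\pi aN+3\N_++\frac{4\pi a}N\min\big\{(\N-N)^2,N^2\big\}-C .
\end{equation}

\subsection*{Upper bound}
We insert into \eqref{id} a state on which the first square vanishes.

\begin{lemma}\label{trial}
There is a normalized symmetric $\Psi\in H^1(\Lambda^N)$ with $c_p\Psi=0$ for all
$p\ne0$ and
\[
\iint v(x-y)\|d_{xy}\Psi\|^2\,dx\,dy\le5 .
\]
\end{lemma}

The proof is in Section~\ref{sectrial}. The last term in \eqref{id} is nonpositive, so
\begin{equation}\label{upper}
\langle\Psi,H_N^N\Psi\rangle\le\lambda N(N-1)+5\le4\pi aN+C .
\end{equation}
Hence $E_\mu(N)\le-4\pi aN+C$. Together with \eqref{main}, this proves
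Theorem~\ref{energy}. \qed

\section{Proof of BEC}\label{secBEC}

For $\psi$ as in Theorem~\ref{BEC}, inequality \eqref{main} gives
$3\langle\psi,\N_+\psi\rangle\le K+C$. If $\N\psi=n\psi$, it follows that
\[
\langle\phi_0,\gamma_\psi\phi_0\rangle=\langle\psi,\N_0\psi\rangle
=n-\langle\psi,\N_+\psi\rangle=n+O(1).
\]
In this case \eqref{main} also gives $\min\{(n-N)^2,N^2\}\le(K+C)N/(4\pi a)$. For large
$N$ the right side is less than $N^2$, and thus $n=N+O(\sqrt N)$. \qed

\section{Proof of Lemma \ref{trial}}\label{sectrial}

Let $P_j$ denote integration over $x_j$, and consider the operator
\[
B=\frac12\sum_pw_p\,a_p^\dagger a_{-p}^\dagger a_0^2=\sum_{i<j}w(x_i-x_j)P_iP_j ,
\]
which is bounded for each fixed particle number. Because $w$ has mean zero,
\[
e^{-B}\phi_0^{\otimes N}=\sum_M\ \prod_{\{i,j\}\in M}\big(-w(x_i-x_j)\big),
\]
where $M$ runs over all collections of disjoint pairs in $\{1,\dots,N\}$, including the
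empty one. This function is symmetric and has integral $1$. It lies in $H^1$, since the
factors in each product depend on different variables. Let $\Psi$ be its normalization.

The commutator $[a_p,B]=w_pa_{-p}^\dagger a_0^2$ commutes with $B$. Therefore
$c_pe^{-B}=e^{-B}a_p$, and $c_p\Psi=0$. Lemma~\ref{number} now gives
$\langle\Psi,\N_+\Psi\rangle\le1$.

To compute $d_{xy}\Psi$, put
\[
b_x=\ca_x-a_0,\qquad
A_x=\sum_pw_pe^{ip\cdot x}a_{-p}^\dagger a_0=\sum_jw(x-x_j)P_j .
\]
Then $[a_0,A_y]=0$ and $[\ca_x,A_y]=w(x-y)a_0$. On states with at most $N$ particles,
$\|A_y\|\le N\|w\|_2\le1/6$. In position space the equations $c_p\Psi=0$ read
\[
b_y\Psi=-A_ya_0\Psi,\qquad\text{that is,}\qquad\ca_y\Psi=(1-A_y)a_0\Psi .
\]
Applying $\ca_x$, we find for almost all $x,y$ that
\[
\ca_x\ca_y\Psi=(1-A_y)\,a_0(a_0+b_x)\Psi-w(x-y)\,a_0^2\Psi .
\]
When we subtract $(1-w(x-y))a_0^2\Psi$, the terms with $w(x-y)$ cancel. Since
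$-A_ya_0^2\Psi=a_0b_y\Psi$, what remains is
\[
d_{xy}\Psi=a_0b_y\Psi+(1-A_y)\,a_0b_x\Psi .
\]
Thus $\|d_{xy}\Psi\|\le\sqrt N\big(\|b_y\Psi\|+\frac76\|b_x\Psi\|\big)$. As
$\int\|b_x\Psi\|^2dx=\langle\Psi,\N_+\Psi\rangle\le1$, Minkowski's inequality yields
\[
\iint v(x-y)\|d_{xy}\Psi\|^2\,dx\,dy\le\Big(\frac{13}6\Big)^2N\|v\|_1\le5 . \qed
\]

\section{Proof of Lemma \ref{scat}}\label{secscat}

Let $G$ be convolution on $\Lambda$ with $G(x)=\sum_p|p|^{-2}e^{ip\cdot x}$, so that
$-\Delta Gg=g-\int g$. Multiplication by $\sqrt v\in L^3$ maps $L^2$ to $L^{6/5}$ and
$L^6$ to $L^2$. By Sobolev's inequality, $G$ maps $L^{6/5}$ to $H^1\subset L^6$. Hence
$T=\sqrt v\,G\sqrt v$ is a bounded nonnegative operator on $L^2(\Lambda)$. Define
\[
u=(1+T)^{-1}\sqrt v,\qquad\lambda=\langle\sqrt v,u\rangle,\qquad w=G(\sqrt v\,u).
\]
Then $\|u\|_2\le\|\sqrt v\|_2\le N^{-1/2}$ and $0\le\lambda\le1/N$. The function
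$w\in H^1$ has mean zero. It is real and even because $v$ and $G$ are.

From $u=\sqrt v-Tu=\sqrt v\,(1-w)$ we get $\sqrt v\,u=vf$. Hence $\lambda=\int vf$ and
$-\Delta w=vf-\lambda$. Testing this equation with $w$ gives
$\int|\nabla w|^2=\int vfw=\lambda-\int vf^2$, which completes \eqref{scateq}.

Next, $p^2|w_p|\le\|\sqrt v\,u\|_1\le1/N$. There are $24k^2+2\le26k^2$ points of $\Z^3$
with maximum norm $k\ge1$, so
\[
N^2\|w\|_2^2\le\sum_p\frac1{|p|^4}\le\frac{26}{(2\pi)^4}\sum_{k\ge1}\frac1{k^2}
=\frac{13}{48\pi^2}<\frac1{36}.
\]

It remains to compare $\lambda$ with $a$. Let $T_0=\sqrt v\,(-\Delta)^{-1}\sqrt v$ on
$L^2(\R^3)$, which is likewise bounded and nonnegative. By \eqref{defa} and scaling,
\[
\frac{4\pi a}N=\big\langle\sqrt v,(1+T_0)^{-1}\sqrt v\big\rangle .
\]
Both $T$ and $T_0$ can be regarded as operators on $L^2(\{|x|\le1/4\})$. There $T-T_0$
has the kernel $\sqrt{v(x)}\,h(x-y)\sqrt{v(y)}$, with $h(x)=G(x)-(4\pi|x|)^{-1}$. The
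distribution $h$ satisfies $\Delta h=1$ in $\{|x|<1\}$. It is therefore smooth in this
ball, and $|h|\le C$ on $\{|x|\le1/2\}$. Consequently $\|T-T_0\|\le C\|v\|_1$, and the
resolvent identity gives
\[
\Big|\lambda-\frac{4\pi a}N\Big|
=\Big|\big\langle(1+T)^{-1}\sqrt v,\,(T_0-T)(1+T_0)^{-1}\sqrt v\big\rangle\Big|
\le C\|v\|_1^2\le\frac C{N^2}. \qed
\]

\begin{thebibliography}{99}

\bibitem{BBCS0}
C.~Boccato, C.~Brennecke, S.~Cenatiempo, B.~Schlein. Complete Bose--Einstein condensation
in the Gross--Pitaevskii regime. \emph{Comm. Math. Phys.} \textbf{359} (2018), 975--1026.

\bibitem{BBCS1}
C.~Boccato, C.~Brennecke, S.~Cenatiempo, B.~Schlein. Optimal rate for Bose--Einstein
condensation in the Gross--Pitaevskii regime. \emph{Comm. Math. Phys.} \textbf{376}
(2020), 1311--1395.

\bibitem{BBCO}
C.~Brennecke, M.~Brooks, C.~Caraci, J.~Oldenburg. A short proof of Bose--Einstein
condensation in the Gross--Pitaevskii regime and beyond. \emph{Ann. Henri Poincar\'e}
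(2025), doi:10.1007/s00023-024-01465-8. arXiv:2401.00784.

\bibitem{BFS}
B.~Brietzke, S.~Fournais, J.~P.~Solovej. A simple 2nd order lower bound to the energy of
dilute Bose gases. \emph{Comm. Math. Phys.} \textbf{376} (2020).

\bibitem{BSo}
B.~Brietzke, J.~P.~Solovej. The second-order correction to the ground state energy of the
dilute Bose gas. \emph{Ann. Henri Poincar\'e} \textbf{21} (2020), 571--626.

\bibitem{Br}
M.~Brooks. Diagonalizing Bose gases in the Gross--Pitaevskii regime and beyond.
arXiv:2310.11347.

\bibitem{ESY}
L.~Erd\H{o}s, B.~Schlein, H.-T.~Yau. Ground-state energy of a low-density Bose gas: a
second-order upper bound. \emph{Phys. Rev. A} \textbf{78} (2008), 053627.

\bibitem{FNSS}
S.~Fantoni, T.~M.~Nguyen, S.~R.~Shenoy, A.~Sarsa. Number-conserving model for boson
pairing. \emph{Phys. Rev. A} \textbf{66} (2002), 033604.

\bibitem{F}
S.~Fournais. Length scales for BEC in the dilute Bose gas. arXiv:2011.00309.

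\bibitem{FS}
S.~Fournais, J.~P.~Solovej. The energy of dilute Bose gases. \emph{Ann. of Math.}
\textbf{192} (2020), 893--976.

\bibitem{GA}
M.~Girardeau, R.~Arnowitt. Theory of many-boson systems: pair theory. \emph{Phys. Rev.}
\textbf{113} (1959), 755--761.

\bibitem{H}
C.~Hainzl. Another proof of BEC in the GP-limit. \emph{J. Math. Phys.} \textbf{62}
(2021), 051901.

\bibitem{HS}
C.~Hainzl, R.~Seiringer. The BCS critical temperature for potentials with negative
scattering length. \emph{Lett. Math. Phys.} \textbf{84} (2008), 99--107.

\bibitem{J}
L.~Junge. Propagation of condensation via Neumann localization in the dilute Bose gas.
arXiv:2603.20776.

\bibitem{LHY}
T.~D.~Lee, K.~Huang, C.~N.~Yang. Eigenvalues and eigenfunctions of a Bose system of hard
spheres and its low-temperature properties. \emph{Phys. Rev.} \textbf{106} (1957),
1135--1145.

\bibitem{LS}
E.~H.~Lieb, R.~Seiringer. Proof of Bose--Einstein condensation for dilute trapped gases.
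\emph{Phys. Rev. Lett.} \textbf{88} (2002), 170409.

\bibitem{NNRT}
P.~T.~Nam, M.~Napi\'orkowski, J.~Ricaud, A.~Triay. Optimal rate of condensation for
trapped bosons in the Gross--Pitaevskii regime. \emph{Anal. PDE} \textbf{15} (2022),
no.~6. arXiv:2001.04364.

\bibitem{RT}
L.~Reichmann, A.~Triay. On the spherical symmetry and finite-range assumptions of the
interaction potential in the low energy study of dilute Bose gases. arXiv:2607.00859.

\end{thebibliography}

\end{document}
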